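\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\ve}{\mathbf{e}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\DF}{\mathrm{DF}}
\newcommand{\hsbf}{\cH_{(s)}^{\BF}}
\newcommand{\crum}{\mathrm{CRUM}_{(g)}}
\newcommand{\crumbf}{\mathrm{CRUM}_{(g)}^{\BF}}
\newcommand{\equald}{\stackrel{\mathrm{d}}{=}}
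\newcommand{\weakc}{\stackrel{\mathrm{d}}{\longrightarrow}}

\begin{document}

\title[A continuum proof of breadth-first constructions]{A continuum proof of the breadth-first constructions of scaling limits of random graphs and random unicellular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miermont and Sen showed that the scaling limit of uniform connected graphs with fixed surplus is obtained from a tilted Brownian tree by gluing points of equal height, chosen according to local time. They asked whether this can be proved directly in the continuum. We give a short proof of that kind. It combines Aldous' formula for the marginals of the Brownian tree with a linear change of variables and the fact that a graph with generic edge lengths has exactly one shortest-path tree. The same computation gives their construction of the continuum random unicellular map.
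\end{abstract}

\maketitle

\section{Introduction and definitions}\label{sec:intro}

This paper compares two ways of building a random metric space from a Brownian tree by gluing finitely many pairs of points. We first describe the gluing operation.

A continuous function $e:[0,1]\to[0,\infty)$ with $e(0)=e(1)=0$ defines a pseudo-metric
\[
d_e(u,v)=e(u)+e(v)-2\min_{[u\wedge v,\,u\vee v]}e .
\]
The associated quotient of $[0,1]$ is an $\mathbb{R}$-tree $\cT_e$, and we write $q_e$ for the projection. The root is $q_e(0)$, so that $q_e(u)$ has height $e(u)$. Given a list $\vp=((u_1,v_1),\dots,(u_s,v_s))$ of pairs of times, let $\cG(e,\vp)$ be the metric quotient of $\cT_e$ in which $q_e(u_i)$ is identified with $q_e(v_i)$ for each $i$. We root it at the image of $0$ and give it the image of Lebesgue measure. A shortest route never needs to use an identification twice. Hence the distance between the images of $w,w'\in[0,1]$ is a minimum of finitely many sums of values of $d_e$ at the times $w,w',u_i,v_i$. In particular, it is continuous in $(e,\vp,w,w')$.

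The scaling limit $\cH_{(s)}$ of uniform connected graphs with surplus $s$ is a space of this form. Addario-Berry, Broutin and Goldschmidt \cite{ABG12} obtained it by a depth-first exploration, in which each glued pair consists of a point and one of its ancestors. They asked for a breadth-first counterpart. Miermont and Sen \cite{MS} found one, in which the two points of each pair have the same height. Such gluings preserve distances to the root, so the radius and the distance profile of $\cH_{(s)}$ can be read off from the coding function. They also treated the continuum random unicellular map of \cite{AACFG}. We give new proofs of both results.

\medskip
\noindent{\bf Comments on the approach:}
The proof in \cite{MS} computes the scaling limit of uniform maps with fixed surplus in two ways. It needs the joint convergence of a random walk excursion and its two-parameter local time field, tail bounds for conditioned Galton--Watson trees, a comparison of the contour function with the {\L}ukasiewicz path, and couplings that dispose of coinciding corners. In \cite[Section 6]{MS} the authors ask for a proof in the continuum.

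Our argument for $\cH_{(s)}$ uses none of these tools. The tree spanned by the root, the glued points and $k$ uniform points is a cubic graph that has been cut open at $s$ places. By Aldous' formula, its density depends only on the total length, so it does not see where the cuts are. Asking for equal heights on the two sides of each cut selects exactly one set of cuts, the one given by the shortest-path tree, and costs a Jacobian factor $1/2$ per cut. The depth-first rule also selects exactly one set of cuts, with Jacobian $1$. The two glued spaces therefore have the same marginals.

The constructions are those of \cite{ABG12,MS}, and the idea of opening one map in two ways is taken from \cite{MS}. The depth-first marginals (Proposition~\ref{prop:df}) are essentially known from \cite{ABG10,GHS}; we include a short proof. Lemmas~\ref{lem:bf} and~\ref{lem:df} are versions of classical facts on shortest paths and depth-first search; for the latter in cubic maps, see \cite{Bernardi}. Warren \cite{Warren} earlier used the marginals of the Brownian tree to avoid random walk approximations in a different problem on local time. Our contribution is the computation of the breadth-first marginals in Proposition~\ref{prop:bf}.

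\medskip
\noindent{\bf Organization of this paper:}
Sections~\ref{sec:constr} and~\ref{sec:main} give the constructions and the theorems. Section~\ref{sec:notation} fixes notation and recalls Aldous' formula. The proofs are in Section~\ref{sec:proofs}, where only the last subsection concerns unicellular maps. Section~\ref{sec:disc} has some closing remarks.

\medskip
\noindent{\bf Convention about metric spaces:}
Our spaces are compact and rooted and carry a probability measure. Laws and limits refer to the pointed Gromov--Hausdorff--Prokhorov (GHP) topology \cite[Section 2.1]{ABGM}. A finite graph carries the graph distance and the uniform measure on its vertices. We write $\alpha\cdot X$ for $X$ with all distances multiplied by $\alpha$.

\section{Constructions of the spaces}\label{sec:constr}

Let $\ve$ be a standard Brownian excursion. Almost surely it has a local time $\eta(t,y)$ that is jointly continuous, compactly supported, and satisfies
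\begin{equation}\label{eq:occ}
\int_0^t\phi(\ve(u))\,du=\int\phi(y)\,\eta(t,y)\,dy
\end{equation}
for all $t\in[0,1]$ and bounded measurable $\phi$. We write $\eta(dt,y)$ for the Stieltjes measure in the time variable. To \emph{tilt} by a functional means to multiply the law of $\ve$ by it and renormalize.

\subsection{Constructions of the scaling limit of connected graphs with fixed surplus}

Fix $s\ge0$.

\begin{constr}[Depth-first; the space $\cH_{(s)}$]\label{con:df}\leavevmode
\begin{enumerate}[\upshape(a)]
\item Sample an excursion $e$ from the law of $\ve$ tilted by $\big(\int_0^1\ve(t)\,dt\big)^s$.
\item Choose $s$ independent uniform points $(u_i,z_i)$ in the region under the graph of $e$, and put $v_i=\inf\{t\ge u_i:e(t)=z_i\}$.
\item Set $\cH_{(s)}=2\cdot\cG(e,\vp)$, where $\vp=((u_i,v_i))_{i\le s}$.
\end{enumerate}
\end{constr}

Let $H_{n,s}$ be a uniform rooted connected simple graph on $\{1,\dots,n\}$ with $n-1+s$ edges. Then
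\begin{equation}\label{eq:limit}
n^{-1/2}\cdot H_{n,s}\weakc\cH_{(s)} .
\end{equation}
This description of the limit comes from \cite{ABG12}; see also \cite{AG} and \cite[Section 2.1]{MS}. It is the starting point of the proof in \cite{MS}, and of ours.

\begin{constr}[Breadth-first; the space $\hsbf$]\label{con:bf}\leavevmode
\begin{enumerate}[\upshape(a)]
\item Sample an excursion $e$ from the law of $\ve$ tilted by $\big(\int\eta(1,y)^2\,dy\big)^s$, and let $\eta_e$ be its local time.
\item Independently for each $i\le s$, choose a height $Y_i$ with density proportional to $\eta_e(1,y)^2$, and then two independent times $u_i,v_i$ with law $\eta_e(dt,Y_i)/\eta_e(1,Y_i)$.
\item Set $\hsbf=2\cdot\cG(e,\vp)$, where $\vp=((u_i,v_i))_{i\le s}$.
\end{enumerate}
\end{constr}

The two constructions have a common form. Given $\ve$, define two finite measures on $[0,1]^2$. Let $\pi_{\DF}$ be the image of Lebesgue measure on $\{(u,z):0<z<\ve(u)\}$ under $(u,z)\mapsto(u,\inf\{t\ge u:\ve(t)=z\})$, and let
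\[
\pi_{\BF}(du,dv)=\int\eta(du,y)\,\eta(dv,y)\,dy .
\]
Their total masses are $|\pi_{\DF}|=\int_0^1\ve(t)\,dt$ and $|\pi_{\BF}|=\int\eta(1,y)^2dy$. In each construction, step (b) samples independent pairs from the normalized measure. Thus the law of $(e,\vp)$ is proportional to
\begin{equation}\label{eq:joint}
\bP(d\ve)\,\pi_\bullet^{\otimes s}(d\vp),\qquad \bullet\in\{\DF,\BF\}.
\end{equation}

\subsection{Construction of the continuum random unicellular map}

Fix $g\ge1$ and put $s=2g$. If the $4g$ times in $\vp$ are distinct, number them increasingly and let $\sigma$ be the involution of $\{1,\dots,4g\}$ that exchanges the two members of each pair. Let $\varrho$ be the cycle $(1,2,\dots,4g)$, and let $A$ be the set of $\vp$ with distinct times for which $\varrho\sigma$ has a single cycle.

\begin{constr}[The space $\crumbf$]\label{con:crum}
Sample $(e,\vp)$ according to
\begin{equation}\label{eq:crum}
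\frac{24^g\,g!}{2^s\,s!}\;\bP(d\ve)\,\ind_A(\vp)\,\pi_{\BF}^{\otimes s}(d\vp),
\end{equation}
and set $\crumbf=\cG(e,\vp)$.
\end{constr}

This is \cite[Construction 2.3]{MS} written as one joint law. There the times are listed increasingly, and our factor $2^ss!$ accounts for numbering and orienting the pairs.

\section{Main results}\label{sec:main}

The main theorem is the following.

\begin{thm}[{\cite[Theorem 3.1]{MS}}]\label{thm:main}
For every $s\ge0$, we have $\cH_{(s)}\equald\hsbf$.
\end{thm}

Let $UM_{n,g}$ be a uniform rooted one-face map of genus $g$ with $n+1$ vertices. Its scaling limit is denoted by $\crum$.

\begin{thm}[{\cite[Theorem 3.5]{MS}}]\label{thm:crum}
For every $g\ge1$, the measure \eqref{eq:crum} has total mass one, and $(2n)^{-1/2}\cdot UM_{n,g}\weakc\crumbf$. That is, $\crum\equald\crumbf$.
\end{thm}

\begin{rem}
In \cite[Section 2.2]{MS} the scaling factor is written as $n^{-1/2}$. The factor that matches Construction~\ref{con:crum} is $(2n)^{-1/2}$, which is also the one used in the proof there.
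\end{rem}

\section{Notation and conventions}\label{sec:notation}

For $s\ge0$ and $k\ge1$, let $\bK_{s,k}$ be the finite set of \emph{cubic maps} with surplus $s$ and leaves $0,\dots,k$. These are the connected multigraphs, up to isomorphism, in which
\begin{itemize}
\item there are $k+1$ vertices of degree one, labeled $0,\dots,k$;
\item every other vertex has degree three and a cyclic order on its half-edges;
\item the number of edges exceeds the number of vertices by $s-1$.
\end{itemize}
The leaf $0$ is the root. Fixing the root edge fixes every half-edge, so these maps have no nontrivial automorphisms. The set $\bT_m=\bK_{0,m}$ consists of plane binary trees: the cyclic order at a vertex, read from the parent edge, gives a left child and then a right child.

For edge lengths $\lambda\in(0,\infty)^{E(K)}$ on $K\in\bK_{s,k}$, let $|\lambda|$ be the total length and $D(K,\lambda)$ the matrix of distances between the leaves $0,\dots,k$. Throughout, $F$ is a bounded continuous function of such a matrix. We put
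\[
f(x)=xe^{-2x^2},\qquad M_K(F)=\int F(D(K,\lambda))\,f(|\lambda|)\,d\lambda .
\]

Apart from \eqref{eq:occ}, the only property of $\ve$ needed for Theorem~\ref{thm:main} is the following formula of Aldous \cite[Lemma 21 and Corollary 22]{Aldous}. The plane version stated here is proved by excursion theory in \cite{LG93} and \cite[Section 2]{LG05}.

\begin{thm}\label{thm:aldous}
Let $U_1,\dots,U_m$ be uniform on $[0,1]$, independent of each other and of $\ve$. Consider the subtree of $\cT_{\ve}$ spanned by the root and the points $q_{\ve}(U_j)$. Label these points $0,1,\dots,m$, and order the tree from left to right by increasing $U_j$. Almost surely this gives a tree $t\in\bT_m$ with positive edge lengths $\ell$. The law of $(t,\ell)$ is $2^{m+1}f(|\ell|)\,d\ell$ on each $t\in\bT_m$.
\end{thm}

The \emph{$k$-th marginal} $D_k(X)$ of a random space $X$ is the matrix of distances between its root $x_0$ and $k$ independent points $x_1,\dots,x_k$ sampled from its measure. We use a standard form of Gromov's reconstruction theorem.

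\begin{lem}\label{lem:sample}
The law of a random space of the form $X=\cG(e,\vp)$ is determined by the laws of $D_k(X)$, $k\ge1$.
\end{lem}

\begin{proof}
The projection $[0,1]\to X$ is continuous and onto, so $X$ is compact and its measure has full support. By the law of large numbers, the space $\{x_0,\dots,x_k\}$ with the measure $k^{-1}\sum_{j=1}^k\delta_{x_j}$ converges almost surely to $X$ in the pointed GHP topology. This finite space is a continuous function of $D_k(X)$.
\end{proof}

\section{Proofs}\label{sec:proofs}

From now on $s,k\ge1$ are fixed.

\subsection{Exploration of cubic maps}\label{sec:explore}

An \emph{opening} of $K\in\bK_{s,k}$ is a spanning tree $\tau$ together with a numbering $e_1,\dots,e_s$ and an orientation of the remaining edges. Each spanning tree thus gives $2^ss!$ openings. Cut each $e_i$ into two pendant edges, ending at a new leaf $a_i$ on the side of its tail and a new leaf $b_i$ on the side of its head. The result is a plane binary tree with leaves $0,\dots,k,a_1,b_1,\dots,a_s,b_s$, which we regard as an element of $\bT_{k+2s}$. Fusing the edges at $a_i$ and $b_i$ undoes this operation. So we have a bijection
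\begin{equation}\label{eq:bij}
\bT_{k+2s}\ \longleftrightarrow\ \{\text{maps in $\bK_{s,k}$ with an opening}\}.
\end{equation}

\medskip
\noindent{\bf Breadth-first exploration:}
Give $K$ edge lengths $\lambda$. For a spanning tree $\tau$, let $h_\tau(x)$ be the length of the path in $\tau$ from the root to $x$. For an edge $e\notin\tau$ oriented from $x$ to $y$, put $\delta_e=h_\tau(x)-h_\tau(y)$. Note that $|\delta_e|$ does not depend on the orientation.

\begin{lem}\label{lem:bf}
For almost every $\lambda$, we have $|\delta_e|\ne\lambda_e$ for all $\tau$ and $e\notin\tau$, and exactly one $\tau$ satisfies $|\delta_e|<\lambda_e$ for all $e\notin\tau$.
\end{lem}

\begin{proof}
We may assume that the lengths are linearly independent over $\mathbb{Q}$. This gives the first claim, because $\delta_e$ involves only edges of $\tau$. It also implies that each vertex is joined to the root by a unique shortest path. These paths form a spanning tree, which satisfies the inequalities by the triangle inequality and the first claim.

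Conversely, if $\tau$ satisfies the inequalities, then $h_\tau$ changes by at most $\lambda_e$ along every edge $e$ of $K$. So no path from the root to $x$ is shorter than $h_\tau(x)$, and $\tau$ is the tree of shortest paths.
\end{proof}

\noindent{\bf Depth-first exploration:}
Call a tree in $\bT_{k+2s}$, or the corresponding opening, \emph{depth-first} if for each $i$ the leaf $b_i$ is a right child and its parent is an ancestor of $a_i$.

\begin{lem}\label{lem:df}
Every $K\in\bK_{s,k}$ has exactly $s!$ depth-first openings.
\end{lem}

\begin{proof}
Run depth-first search from the root. On first reaching a vertex of degree three, treat its left half-edge, then its right half-edge, and then go back. A half-edge is skipped if its edge has been met before. Otherwise, if it leads to a new vertex, put the edge in $\tau$ and continue the search from that vertex. If it leads to a vertex already reached, leave the edge out of $\tau$ and orient it away from the current vertex.

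Suppose an edge is left out at $x$, and let $y$ be its other end. Its half-edge at $y$ has not yet been treated. So the search has reached $y$ but has not finished with it, which means that $y$ is $x$ or an ancestor of $x$. That half-edge is the right one at $y$, since the left one is treated on arrival. Hence each of the $s!$ numberings of the edges outside $\tau$ gives a depth-first opening.

Conversely, take a depth-first opening and traverse its tree from left to right. The parent of $b_i$ is reached before $a_i$, and $a_i$ before $b_i$. So when an edge of $K$ is first met, either it lies in $\tau$ and leads to a new vertex, or it is some $e_i$, is met at its tail, and leads to a vertex already reached. The traversal therefore follows the search above, which determines $\tau$ and the orientations.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For $\vw\in[0,1]^k$, let $D(\vp,\vw)$ be the matrix of distances in $\cG(\ve,\vp)$ between the images of $0,w_1,\dots,w_k$. Put
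\[
\Phi(\vp)=\int_{[0,1]^k}F(D(\vp,\vw))\,d\vw,
\qquad
I_\bullet(F)=\bE\int\Phi\,d\pi_\bullet^{\otimes s}.
\]
For fixed $\ve$, the function $\Phi$ is continuous and bounded by $\|F\|_\infty$. The theorem follows from two exact formulas, proved in the next two subsections.

\begin{prop}\label{prop:bf}
We have $I_{\BF}(F)=2^{k+2s+1}s!\sum_{K\in\bK_{s,k}}M_K(F)$.
\end{prop}

\begin{prop}\label{prop:df}
We have $I_{\DF}(F)=2^{k+s+1}s!\sum_{K\in\bK_{s,k}}M_K(F)$.
\end{prop}

\noindent{\bf Completing the proof of Theorem \ref{thm:main}:}
For $s=0$ the constructions coincide. For $s\ge1$, taking $F=1$ shows that both measures \eqref{eq:joint} have finite positive mass. For all $k$ and $F$,
\[
\bE\,F\big(D_k(\tfrac12\cdot\hsbf)\big)
=\frac{I_{\BF}(F)}{I_{\BF}(1)}
=\frac{I_{\DF}(F)}{I_{\DF}(1)}
=\bE\,F\big(D_k(\tfrac12\cdot\cH_{(s)})\big).
\]
Now apply Lemma~\ref{lem:sample}. \qed

\subsection{Proof of Proposition \ref{prop:bf}}\label{sec:proof-bf}

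For $\eps>0$, let
\[
\pi_\eps(du,dv)=\frac{\ind\{|\ve(u)-\ve(v)|<\eps\}}{2\eps}\,du\,dv,
\qquad
I_\eps(F)=\bE\int\Phi\,d\pi_\eps^{\otimes s}.
\]
We first compute the limit of $I_\eps(F)$ as $\eps\to0$, and then show that it equals $I_{\BF}(F)$.

Apply Theorem~\ref{thm:aldous} to the $k+2s$ times $w_j,u_i,v_i$, and call $a_i,b_i$ the leaves corresponding to $u_i,v_i$. Writing $h$ for height, we get
\begin{equation}\label{eq:tree}
I_\eps(F)=2^{k+2s+1}\sum_{t\in\bT_{k+2s}}\int F(D)\,f(|\ell|)\prod_{i=1}^s\frac{\ind\{|h(a_i)-h(b_i)|<\eps\}}{2\eps}\,d\ell .
\end{equation}
Here $D$ is the distance matrix of the leaves $0,\dots,k$ after each $a_i$ is identified with $b_i$.

Use \eqref{eq:bij} to view $t$ as an opening of a map $K$ with spanning tree $\tau$. Let $\ell_{a_i}$ and $\ell_{b_i}$ be the lengths of the edges ending at $a_i$ and $b_i$. Change variables to
\[
\lambda_e=\ell_e\quad(e\in\tau),\qquad
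\lambda_{e_i}=\ell_{a_i}+\ell_{b_i},\qquad
x_i=\ell_{a_i}-\ell_{b_i}.
\]
The new domain is given by $\lambda\in(0,\infty)^{E(K)}$ and $|x_i|<\lambda_{e_i}$, and
\[
d\ell=2^{-s}\,d\lambda\,dx,\qquad |\ell|=|\lambda|,\qquad D=D(K,\lambda),\qquad h(a_i)-h(b_i)=\delta_{e_i}+x_i .
\]
Integrating over $x_i$ produces the factor $J_\eps(\delta_{e_i},\lambda_{e_i})$, where
\[
J_\eps(\delta,r)=\frac1{2\eps}\int_{-r}^{r}\ind\{|\delta+x|<\eps\}\,dx
\]
is even in $\delta$. The $2^ss!$ openings with a given $\tau$ therefore contribute equally, and
\[
I_\eps(F)=2^{k+2s+1}s!\sum_{K\in\bK_{s,k}}\int F(D(K,\lambda))\,f(|\lambda|)\Big[\sum_\tau\prod_{e\notin\tau}J_\eps(\delta_e,\lambda_e)\Big]d\lambda .
\]
We have $0\le J_\eps\le1$, and $J_\eps(\delta,r)\to\ind\{|\delta|<r\}$ whenever $|\delta|\ne r$. So the bracket is bounded by the number of spanning trees of $K$, and by Lemma~\ref{lem:bf} it tends to $1$ for almost every $\lambda$. By dominated convergence,
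\begin{equation}\label{eq:lim}
\lim_{\eps\to0}I_\eps(F)=2^{k+2s+1}s!\sum_{K\in\bK_{s,k}}M_K(F).
\end{equation}

Next, \eqref{eq:occ} gives, for $u,v\in[0,1]$,
\begin{equation}\label{eq:rect}
\pi_\eps([0,u]\times[0,v])=\frac1{2\eps}\int_{-\eps}^{\eps}dr\int\eta(u,y)\,\eta(v,y+r)\,dy .
\end{equation}
Since $\eta$ is continuous with compact support, this tends to $\pi_{\BF}([0,u]\times[0,v])$. Thus almost surely $\pi_\eps\to\pi_{\BF}$ weakly, and so
\begin{equation}\label{eq:weak}
\int\Phi\,d\pi_\eps^{\otimes s}\longrightarrow\int\Phi\,d\pi_{\BF}^{\otimes s}.
\end{equation}
By \eqref{eq:rect} with $u=v=1$ and the Cauchy--Schwarz inequality, $|\pi_\eps|\le|\pi_{\BF}|$. Hence the left side of \eqref{eq:weak} is dominated by $\|F\|_\infty|\pi_{\BF}|^s$. This bound is integrable, because Fatou's lemma and \eqref{eq:lim} give $\bE|\pi_{\BF}|^s\le\lim_{\eps\to0}I_\eps(1)<\infty$. Taking expectations in \eqref{eq:weak} yields $I_\eps(F)\to I_{\BF}(F)$. \qed

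\subsection{Proof of Proposition \ref{prop:df}}

If $0<z<\ve(u)$ and $v=\inf\{t\ge u:\ve(t)=z\}$, then $q_{\ve}(v)$ is the ancestor of $q_{\ve}(u)$ at height $z$. Apply Theorem~\ref{thm:aldous} to the $k+s$ times $w_j,u_i$, and call $a_i$ the leaf corresponding to $u_i$. Then
\[
I_{\DF}(F)=2^{k+s+1}\sum_{t\in\bT_{k+s}}\iint F(D)\,f(|\ell|)\prod_{i=1}^s\ind\{0<z_i<h(a_i)\}\,dz\,d\ell .
\]
Now $D$ is the distance matrix of the leaves $0,\dots,k$ after each $a_i$ is identified with its ancestor $y_i$ at height $z_i$.

For almost every $z$, the points $y_i$ are distinct and interior to edges. Make each $y_i$ a vertex and give it a new leaf $b_i$ as its right child. This produces a depth-first tree $t'\in\bT_{k+2s}$, with a positive length on every edge except those ending at the $b_i$. Conversely, each depth-first tree with such lengths comes from exactly one $(t,\ell,z)$, found by erasing the leaves $b_i$.

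Let $K$ be the map that $t'$ opens. Regard the lengths as a vector $\lambda\in(0,\infty)^{E(K)}$, giving $e_i$ the length of the edge ending at $a_i$. Identifying each $a_i$ with $y_i$ yields exactly $(K,\lambda)$, so $D=D(K,\lambda)$ and $|\ell|=|\lambda|$. For fixed $t'$, the vectors $(\ell,z)$ and $\lambda$ are linear functions of each other with integer coefficients, so $dz\,d\ell=d\lambda$. Hence each $t'$ contributes $2^{k+s+1}M_K(F)$. By Lemma~\ref{lem:df}, each $K$ arises from $s!$ trees $t'$. \qed

\subsection{Proof of Theorem \ref{thm:crum}}

Let $s=2g$. Write $M^{\circ}(F)$ for the sum of $M_K(F)$ over those $K\in\bK_{s,k}$ that have one face. By Euler's formula these maps have genus $g$.

\medskip
\noindent{\bf Marginals of $\crumbf$:}
Let $t\in\bT_{k+2s}$ be an opening of $K$. Number the leaves $a_i,b_i$ from left to right by $1,\dots,4g$, and let $\sigma$ be their pairing. These leaves cut the closed contour of $t$ into $4g$ arcs; let arc $j$ be the one ending at leaf $j$. A face of $K$ that follows arc $j$ crosses the fused edge and continues with the arc starting at leaf $\sigma(j)$, which is arc $\varrho\sigma(j)$. So the faces of $K$ correspond to the cycles of $\varrho\sigma$.

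We can now repeat Section~\ref{sec:proof-bf} with $\ind_A\Phi$ in place of $\Phi$. By the above, this restricts the sum in \eqref{eq:tree} to the openings of one-face maps. The convergence \eqref{eq:weak} still holds. Indeed, $\ind_A$ is continuous wherever the $4g$ times are distinct, and this is the case $\pi_{\BF}^{\otimes s}$-almost everywhere because the measures $\eta(dt,y)$ have no atoms. It follows that the integral of $\Phi$ against \eqref{eq:crum} is
\begin{equation}\label{eq:crum-marg}
\frac{24^gg!}{2^ss!}\cdot2^{k+2s+1}s!\,M^\circ(F)=2^{k+3g+1}\,12^g\,g!\,M^\circ(F).
\end{equation}

\medskip
\noindent{\bf The scaling limit:}
We use Chapuy's idea \cite{Chapuy} of describing a unicellular map by a tree with $g$ glued triples, in the following exact form.

\begin{thm}[{Chapuy, F\'eray and Fusy \cite[Theorem 5]{CFF}}]\label{thm:cff}
Let $G$ be a connected vertex-rooted multigraph with $N$ edges and $N+1-2g$ vertices. Consider pairs $(T,\alpha)$, where $T$ is a rooted plane tree with $N$ edges and $\alpha$ is a permutation of its vertices with only odd cycles. The number of pairs that give $G$ when each cycle of $\alpha$ is merged into one vertex is $4^g$ times the number of rooted one-face maps with underlying graph $G$.
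\end{thm}

(In \cite{CFF} each cycle also carries a sign, which turns the factor $4^g$ into $2^{N+1}$.)

Let $\cU$ be obtained from $\cT_{\ve}$ by gluing each of $g$ triples of independent uniform points into a single point. We claim that
\begin{equation}\label{eq:um}
(2n)^{-1/2}\cdot UM_{n,g}\weakc\cU .
\end{equation}
Take $N=n+2g$. By Theorem~\ref{thm:cff}, the graph of $UM_{n,g}$ is distributed as a uniform plane tree $T$ with $N$ edges, merged along a uniform permutation with $n+1$ cycles, all odd. The number of these permutations made of $g$ three-cycles and fixed points is of order $N^{3g}$. Every other one moves fewer than $3g$ points, so there are $O(N^{3g-1})$ others. Up to an error $o(1)$ in total variation, we are therefore gluing $g$ triples of independent uniform vertices of $T$.

The contour function $C_N$ of $T$ satisfies $(2N)^{-1/2}C_N(2N\,\cdot)\weakc\ve$ in $C[0,1]$ \cite[Theorem 23]{Aldous}, and we may assume that the convergence is almost sure. Send $u\in[0,1]$ to the upper endpoint of the edge traversed at time $2Nu$. This maps Lebesgue measure to the uniform measure on the non-root vertices, and it changes the distances coded by $C_N$ by at most $2$. Choose the triples in $T$ and in $\cT_{\ve}$ with the same $3g$ uniform times. By the description of glued distances in Section~\ref{sec:intro}, the rescaled glued pseudo-metrics converge uniformly on $[0,1]^2$. The image of Lebesgue measure in the merged graph is within $O(1/n)$ of the uniform measure in total variation. This proves \eqref{eq:um}.

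\medskip
\noindent{\bf Marginals of $\cU$:}
By Theorem~\ref{thm:aldous},
\[
\bE\,F(D_k(\cU))=2^{k+3g+1}\sum_{t\in\bT_{k+3g}}\int F(D)\,f(|\ell|)\,d\ell ,
\]
where $D$ is computed after merging the last $3g$ leaves of $t$ in consecutive triples. The merged graph $G$ has surplus $2g$, a root of degree one, $k$ further leaves, and all other degrees equal to three.

Fix such a $G$, and ignore the labels $1,\dots,k$ for the moment. Suppose a pair $(T,\alpha)$ gives $G$. Degrees add up under merging, so each nontrivial cycle of $\alpha$ consists of three non-root leaves of $T$. There are $g$ such cycles, and $T$ is binary. The cycles can be written as a list of ordered triples in $3^gg!$ ways. By Theorem~\ref{thm:cff}, the trees with $g$ ordered triples that give $G$ are thus $12^gg!$ times as numerous as the rooted one-face maps with graph $G$. Summing over $G$, and over the $k!$ labelings of the remaining leaves on both sides, we obtain
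\[
\bE\,F(D_k(\cU))=2^{k+3g+1}\,12^g\,g!\,M^\circ(F).
\]
This agrees with \eqref{eq:crum-marg}. Taking $F=1$ shows that \eqref{eq:crum} has total mass one. Lemma~\ref{lem:sample} then gives $\cU\equald\crumbf$, and \eqref{eq:um} completes the proof. \qed

\section{Discussion}\label{sec:disc}

With $F=1$, Propositions~\ref{prop:bf} and~\ref{prop:df} give
\[
\bE\Big[\Big(\int\eta(1,y)^2\,dy\Big)^s\Big]=\bE\Big[\Big(2\int_0^1\ve(t)\,dt\Big)^s\Big],\qquad s\ge1 .
\]
The excursion area has exponential moments, so $\int\eta(1,y)^2dy\equald2\int_0^1\ve(t)\,dt$. This identity is usually derived from Jeulin's description of the local time. Here its factor $2$ is the ratio of the two Jacobians.

The formulas for the radius, the two-point function and the distance profile in \cite[Corollaries 3.2, 3.3 and 3.6]{MS} follow from Theorems~\ref{thm:main} and~\ref{thm:crum} as explained there. Our argument avoids discrete local times, and so it does not address the separate result \cite[Theorem 3.4]{MS} on the convergence of the discrete distance profile of $H_{n,s}$, or the conjecture on local time fields in \cite[Section 6]{MS}.

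\end{document}
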